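\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}

\title{Short proofs for the natural Finsler--Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Barthelm\'e's paper on the Finsler--Laplace operator. Its general properties are read off from its divergence form. Its first eigenvalue on the Katok--Ziller spheres is found without computing the operator, using the fact that the unit vectors of any Finsler metric have mean zero for the angle measure. The argument covers the whole range of the Katok--Ziller parameter.
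\end{abstract}

\maketitle

\section{Introduction}

The Laplace--Beltrami operator has several inequivalent extensions to Finsler manifolds \cite{BL,Cen,Shen,DGT}. Following a suggestion of Foulon, Barthelm\'e \cite{Bar} defined one by averaging second derivatives along geodesics. He established its basic properties and found its first eigenvalue for a family of non-reversible metrics on the sphere. This note simplifies the proofs of both results.

\subsection{The Finsler--Laplacian}

A Finsler metric $F$ on an $n$-manifold $M$ determines a volume $\Omega^F$ on $M$ and an angle measure $\alpha^F_x$ on each unit sphere $S_xM$ (see Section \ref{sec:angle}). If $c_v$ is the geodesic with initial velocity $v$, the operator is
\[
\Delta^Ff(x)=\frac{n}{\vol(\Sph^{n-1})}\int_{S_xM}(f\circ c_v)''(0)\,d\alpha^F_x(v).
\]

\begin{thmintro}[Barthelm\'e]\label{thm:A}
For every Finsler metric $F$, the operator $\Delta^F$ is a differential operator of order two with the following properties.
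\begin{enumerate}
\item[(i)] It is elliptic.
\item[(ii)] It is symmetric: $\int_M(f\Delta^Fg-g\Delta^Ff)\,\Omega^F=0$ for all smooth $f,g$ if $M$ is closed, and on any $M$ if $f$ or $g$ has compact support.
\item[(iii)] It is unitarily equivalent to a Schr\"odinger operator.
\item[(iv)] It is the Laplace--Beltrami operator if $F$ is Riemannian.
\end{enumerate}
\end{thmintro}

The proof in \cite[\S3]{Bar} treats these points one at a time. It computes the Reeb field in normal coordinates for (iv), computes the symbol on test functions for (i), and integrates by parts for (ii). For (iii) it uses a uniqueness lemma for weighted Laplacians and a conjugation, both credited there to Colin de Verdi\`ere.

We keep Barthelm\'e's integration by parts but perform it first. It then identifies the operator outright, so the symbol computation and the uniqueness lemma are no longer needed. Point (iv) reduces to the formula for a trace as a spherical mean. The description of $\Delta^F$ as a weighted Laplacian is not new \cite{Bar,BCCV}: what we gain here is a shorter route to it.

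\subsection{Computation of spectrum}

Let $F_\eps$ be the Katok--Ziller metric \cite{Kat,Zil} obtained from the round unit sphere and the rotation of angular speed $\eps$. It is defined for $|\eps|<1$.

\begin{thmintro}\label{thm:B}
For every $|\eps|<1$, the least non-zero eigenvalue of $-\Delta^{F_\eps}$ is
\[
\lambda_1=2-2\eps^2=\frac{8\pi}{\vol_{\Omega}(\Sph^2)}.
\]
For $\eps\ne0$, its eigenspace is spanned by the two coordinate functions orthogonal to the axis of rotation.
\end{thmintro}

Barthelm\'e obtains this formula and this eigenspace in \cite[\S5.3]{Bar}; see also \cite{Thesis}. He finds the geodesic field and then the operator in coordinates, with the help of computer algebra. To see that the eigenvalue is the first one, he expands the spectrum as $\eps\to0$ using recurrences for Legendre functions, an argument which concerns small $\eps$.

Our proof uses none of these steps. Along a geodesic, the horizontal coordinate $\zeta=x_1+ix_2$ satisfies
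\[
\zeta''=-(1-\eps^2)\zeta+2i\eps\zeta'.
\]
The last term has mean zero over the unit circle, so $\zeta$ is an eigenfunction. A comparison on spherical caps then excludes smaller eigenvalues. We have not seen this proof elsewhere, but its tools are classical. The description of the geodesics is Katok's \cite{Kat}, and the vanishing of the mean is Minkowski's relation $\int\nu\,dS=0$. The comparison uses the identity of Jacobi and Picone. The idea of antisymmetrizing an eigenfunction by a reflection and comparing it with a coordinate function is the one used by Choe and Soret \cite{CS} for minimal surfaces.

\subsection{Structure of this paper}

Section \ref{sec:angle} describes the angle measure. Theorem \ref{thm:A} is proved in Section \ref{sec:operator} and Theorem \ref{thm:B} in Section \ref{sec:spectrum}. No result of \cite{Bar} is used.

\subsection{Notations}

Manifolds are smooth and without boundary. A Finsler metric is a positively $1$-homogeneous function $F$ on $TM$ which, off the zero section, is smooth and positive and whose square has positive definite fiberwise Hessian. It need not be reversible. We work on $SM=\{F=1\}$, which is canonically the bundle of directions $HM$ of \cite{Bar}. Functions on $M$ are also regarded as functions on $SM$.

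In a chart, put $p_i=\partial F/\partial v^i$. The \emph{Hilbert form} is $A=\sum p_i\,dx^i$. We use two standard facts.
\begin{itemize}
\item The Legendre map $v\mapsto p$ is a diffeomorphism from $S_xM$ onto the unit sphere $\Sigma_x\subset T_x^*M$ of the dual norm $F^*(p)=\max_{v\in S_xM}p(v)$. It carries the geodesic flow to the Hamiltonian flow of $F^*$.
\item $A$ is a contact form on $SM$, and the generator $X$ of the geodesic flow is its Reeb field: $A(X)=1$ and $i_XdA=0$ (see \cite{Fou}).
\end{itemize}
In particular $L_XA=0$, so $X$ preserves the measure $\mu=|A\wedge dA^{n-1}|$. For a function $f$ on $M$ we have $Xf(v)=df(v)$ and $X^2f(v)=(f\circ c_v)''(0)$.

\section{Angle measure}\label{sec:angle}

\subsection{Construction}

Let $\omega=\vol(\Sph^{n-1})$. The volume $\Omega=\Omega^F$ is the push-forward of $\mu/\omega$ to $M$. The angle $\alpha_x=\alpha^F_x$ is the conditional measure of $\mu$ on $S_xM$, scaled to have mass $\omega$. This is the splitting of $A\wedge dA^{n-1}$ used in \cite{Bar}, written with measures so that no orientation is needed. Both factors are smooth and positive, because $\mu$ is and the fibers are compact.

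We write $\mean h(x)=\omega^{-1}\int_{S_xM}h\,d\alpha_x$ for the mean over a fiber. By definition,
\begin{equation}\label{eq:fubini}
\int_{SM}h\,d\mu=\omega\int_M\mean h\,\Omega .
\end{equation}

\subsection{Mean of the unit vectors}

\begin{lem}\label{lem:angle}
For every Finsler metric, $\mean v=0$. Hence $\mean{Xf}=0$ for all $f\in C^\infty(M)$. If $F$ is Riemannian, then $\alpha_x$ is the round measure on $S_xM$.
\end{lem}

\begin{proof}
Since $A=\sum p_i\,dx^i$,
\[
A\wedge dA^{n-1}=\pm(n-1)!\Bigl(\sum_i(-1)^{i-1}p_i\,dp_1\wedge\cdots\widehat{dp_i}\cdots\wedge dp_n\Bigr)\wedge dx^1\wedge\dots\wedge dx^n.
\]
So, on $\Sigma_x\subset\R^n$, the measure $\alpha_x$ is a constant multiple of $(p\cdot\nu)\,dS$, where $\nu$ is the outer unit normal and $dS$ is the Euclidean area. If $F$ is Riemannian, take a chart that is orthonormal at $x$. Then $v=p=\nu$, which gives the last assertion.

In general, Euler's identities give $p\cdot v=1$ and $v\cdot dp=0$ along the fiber. Thus $v=\nu/(p\cdot\nu)$. Therefore $\mean v$ is a multiple of $\int_{\Sigma_x}\nu\,dS$, which is zero by the divergence theorem.
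\end{proof}

\section{Finsler--Laplace operator}\label{sec:operator}

In the above notation, $\Delta^Ff=n\mean{X^2f}$.

\subsection{Divergence form}

For $\xi,\eta\in T^*_xM$, set $\sigma(\xi,\eta)=n\mean{\xi(v)\eta(v)}$. This form is positive definite because $S_xM$ spans $T_xM$. It is therefore dual to a Riemannian metric, whose gradient, volume and Laplace--Beltrami operator we denote by $\nabla$, $\vol_\sigma$ and $\Delta_\sigma$.

\begin{prop}\label{prop:div}
We have $\Delta^Ff=\Div_\Omega\nabla f$.
\end{prop}

\begin{proof}
Suppose that $f$ or $g$ has compact support. Since $X$ preserves $\mu$, the function
\[
X(g\,Xf)=g\,X^2f+df(v)\,dg(v)
\]
has integral zero over $SM$. By \eqref{eq:fubini}, this says that
\begin{equation}\label{eq:green}
\int_Mg\,\Delta^Ff\;\Omega=-\int_M\sigma(df,dg)\,\Omega .
\end{equation}
As $g$ ranges over $C_c^\infty(M)$, this is the defining property of $\Div_\Omega\nabla f$.
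\end{proof}

We will use the following product rule twice. If $L=\Div\nabla$, with the divergence taken for any smooth volume, then for smooth functions $a$ and $h$,
\begin{equation}\label{eq:product}
\Div(a^2\nabla h)=\Div\bigl(a\nabla(ah)-ah\nabla a\bigr)=a\,L(ah)-ah\,La .
\end{equation}

\subsection{Proof of Theorem \ref{thm:A}}

(i) In a chart where $\Omega=\rho\,dx$, Proposition \ref{prop:div} reads $\Delta^Ff=\rho^{-1}\sum\partial_i(\rho\,\sigma^{ij}\partial_jf)$. This is a second-order operator whose leading coefficients $(\sigma^{ij})$ are positive definite.

(ii) The right-hand side of \eqref{eq:green} is symmetric in $f$ and $g$.

(iii) Write $\Omega=a^2\vol_\sigma$ with $a>0$, so that $\Delta^Ff=a^{-2}\Div_{\vol_\sigma}(a^2\nabla f)$. By \eqref{eq:product},
\[
a\,\Delta^Ff=\Bigl(\Delta_\sigma-\frac{\Delta_\sigma a}{a}\Bigr)(af).
\]
The map $f\mapsto af$ is unitary from $L^2(\Omega)$ onto $L^2(\vol_\sigma)$ and maps $C_c^\infty(M)$ onto itself. It therefore conjugates these two operators, and also their Friedrichs extensions.

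(iv) For a Riemannian metric, $X^2f(v)=\Hess f(v,v)$, and $\alpha_x$ is round by Lemma \ref{lem:angle}. The mean of a quadratic form over the round unit sphere is $1/n$ times its trace. Hence $\Delta^Ff=\operatorname{tr}\Hess f$. \qed

\section{Computation of spectrum}\label{sec:spectrum}

\subsection{Katok--Ziller metrics}

Let $\Sph^2$ be the unit sphere of $\R^3$, and let $Jx=e_3\times x$ be the generator of the rotations about the vertical axis. We identify vectors and covectors by the Euclidean product.

\begin{defin}
For $|\eps|<1$, the Katok--Ziller metric $F_\eps$ is the Finsler metric with dual norm $F_\eps^*(x,p)=|p|+\eps\,p\cdot Jx$.
\end{defin}

This dual norm is the support function of the unit disc translated by $\eps Jx$. So the unit vectors of $F_\eps$ at $x$ are the vectors $u+\eps Jx$ with $u\in T_x\Sph^2$ and $|u|=1$. From now on, $\Delta=\Delta^{F_\eps}$.

\begin{prop}\label{prop:coordinates}
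The functions $x_1$ and $x_2$ are eigenfunctions of $-\Delta$ with eigenvalue $2-2\eps^2$, and $x_3$ is an eigenfunction with eigenvalue $2$.
\end{prop}

\begin{proof}
The Hamiltonian $|p|$ generates the round geodesic flow at unit speed, and $p\cdot Jx$ generates the rotations. These flows commute because rotations are isometries. So the unit-speed geodesics of $F_\eps$ are the curves $e^{\eps tJ}\gamma(t)$, where $\gamma$ is a unit-speed great circle (this is Katok's argument; see also \cite[Theorem 1]{FM}).

Put $\zeta=x_1+ix_2$. Along such a geodesic $\gamma=(e^{-i\eps t}\zeta,x_3)$, so the equation $\gamma''=-\gamma$ becomes
\[
X^2\zeta=-(1-\eps^2)\zeta+2i\eps\,X\zeta,\qquad X^2x_3=-x_3 .
\]
Now apply $2\mean{\,\cdot\,}$, and note that $\mean{X\zeta}=0$ by Lemma \ref{lem:angle}.
\end{proof}

\subsection{Reflections and caps}

We call a reflection of $\R^3$ \emph{vertical} if its mirror contains the vertical axis.

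\begin{lem}\label{lem:reflection}
The operator $\Delta$ commutes with every vertical reflection $R$.
\end{lem}

\begin{proof}
Since $RJ=-JR$, we have $-R(u+\eps Jx)=-Ru+\eps JRx$. So the map $\iota(x,v)=(Rx,-Rv)$ preserves $F_\eps$. Differentiating $F_\eps\circ\iota=F_\eps$ in $v$ gives $\iota^*A=-A$. Hence $\iota$ preserves $\mu$ and sends $X$ to $-X$. As $\iota$ covers $R$, it follows that $\mean{X^2(f\circ R)}=\mean{X^2f}\circ R$.
\end{proof}

\begin{lem}\label{lem:cap}
Let $\ell(x)=e\cdot x$, with $|e|=1$, satisfy $-\Delta\ell=\kappa\ell$, and let $D=\{\ell\ge c\}$ with $0\le c<1$. Suppose that a smooth real solution of $-\Delta g=\lambda g$ vanishes on $\partial D$ but not identically on $D$. Then $\lambda\ge\kappa$. If $\lambda=\kappa$, then $g$ is a multiple of $\ell$ on $D$.
\end{lem}

\begin{proof}
The quotient $h=g/\ell$ is smooth on the closed cap $D$. For $c=0$ this holds because $g=0$ and $d\ell\neq0$ along $\partial D$. By Proposition \ref{prop:div} and \eqref{eq:product},
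\[
\Div_\Omega(\ell^2\nabla h)=\ell\Delta g-g\Delta\ell=(\kappa-\lambda)\,\ell g .
\]
Multiply by $h$ and integrate over $D$. There is no boundary term, since $h\ell^2\nabla h=g\ell\nabla h$ vanishes on $\partial D$. We get
\[
(\lambda-\kappa)\int_Dg^2\,\Omega=\int_D\ell^2\,\sigma(dh,dh)\,\Omega,
\]
which gives both assertions.
\end{proof}

\subsection{First eigenvalue and volume}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:coordinates}, $2-2\eps^2$ is an eigenvalue. Since $\Delta$ is real, elliptic and symmetric, it suffices to consider smooth real eigenfunctions.

\medskip\noindent\textbf{Lower bound.}
Let $-\Delta f=\lambda f$ with $f\ne0$ and $\lambda\ne0$. There are two cases.

Suppose that $g=f-f\circ R$ is non-zero for some vertical reflection $R$. By Lemma \ref{lem:reflection}, $-\Delta g=\lambda g$. The mirror of $R$ is $\{\ell=0\}$, where $\ell=e\cdot x$ for a horizontal unit vector $e$. Being odd, $g$ vanishes on the mirror and does not vanish identically on either side. Lemma \ref{lem:cap}, applied to $\{\ell\geq0\}$, gives $\lambda\ge2-2\eps^2$.

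Otherwise $f$ is invariant under all vertical reflections, so it depends only on $x_3$. By \eqref{eq:green} with $g=1$, we have $\int f\,\Omega=0$. Thus $f$ is positive on one parallel and negative on another, and it vanishes on a parallel $\{x_3=c\}$ between them. This circle bounds a cap $\{\pm x_3\ge|c|\}$, on which $f$ does not vanish identically. Lemma \ref{lem:cap}, with $\ell=\pm x_3$, gives $\lambda\ge2$.

Hence $\lambda_1=2-2\eps^2$.

\medskip\noindent\textbf{Eigenspace.}
Let $\eps\ne0$, and suppose that some eigenfunction $f$ for $\lambda_1$ is not a combination of $x_1$ and $x_2$. After subtracting such a combination, we may assume that $df=0$ at the north pole. Since $\lambda_1<2$, we are in the first case above, with equality. So $g=f-f\circ R$ is a non-zero multiple of $\ell$ on $\{\ell\ge0\}$. This closed hemisphere contains the north pole, where $dg=0$ and $d\ell\neq0$, a contradiction.

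\medskip\noindent\textbf{Volume.}
We rescale the contact form on the cotangent side, an observation of Foulon recorded in \cite[\S2.2]{BC}. The unit covectors of $F_\eps$ at $x$ are
\[
p=\frac{u}{1+\eps s},\qquad\text{where }|u|=1\text{ and }s=u\cdot Jx=e_3\cdot(x\times u).
\]
In the variables $(x,u)$ we therefore have $A=A_0/(1+\eps s)$ and $\mu=\mu_0/(1+\eps s)^2$, where $A_0$ and $\mu_0$ belong to the round metric. The measure $\mu_0$ is $SO(3)$-invariant and has mass $8\pi^2$. Under it, $x\times u$ is uniformly distributed on $\Sph^2$, so by Archimedes' theorem its height $s$ is uniformly distributed on $[-1,1]$. Thus
\[
\vol_\Omega(\Sph^2)=\frac{8\pi^2}{2\pi}\cdot\frac12\int_{-1}^1\frac{ds}{(1+\eps s)^2}=\frac{4\pi}{1-\eps^2}=\frac{8\pi}{\lambda_1}.\qedhere
\]
\end{proof}

\end{document}
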